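# A short proof of the linear kernels for out-branching problems in sparse digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonamy, Kowalik, Pilipczuk and Socała proved that rooted $k$-Leaf Out-Branching has a kernel with $O(k)$ vertices on $H$-minor-free digraphs. We give a short proof whose only external ingredient is that $H$-minor-free graphs have linearly many edges. The idea is that, outside a set of $O(k)$ vertices, a path from the root cannot switch between two independent spanning trees. The proof also lowers the dependence on $H$ from exponential to almost linear. We then give a short proof of their companion theorem for $k$-Internal Out-Branching on classes of bounded expansion.

## 1. Introduction

Let $D$ be a digraph with a root $r$. A *branching* is a spanning tree of $D$ with all arcs directed away from $r$. Its *leaves* are the vertices without children, and the other vertices are *internal*. Given $(D,r,k)$, the problem **LOB** asks for a branching with at least $k$ leaves. The problem **IOB** asks for one with at least $k$ internal vertices. Sparsity notions refer to the underlying simple graph.

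### Previous results

On general digraphs, Fernau et al. [5] gave a kernel for LOB with $O(k^3)$ vertices, and Daligault and Thomassé [3] improved this to $O(k^2)$. Gutin, Razgon and Kim [7] gave a kernel for IOB with $O(k^2)$ vertices. Kundu et al. [9] recently obtained a $(1+\varepsilon)$-approximate kernel for LOB with $O(k/\varepsilon)$ vertices.

For sparse digraphs, building on Dorn et al. [4], Bonamy, Kowalik, Pilipczuk and Socała [1] proved two theorems.

- On $H$-minor-free digraphs, LOB has an $H$-minor-free kernel with $2^{O(h\sqrt{\log h})}k$ vertices, where $h=|V(H)|$. The algorithm need not know $H$.
- On a hereditary class of bounded expansion, IOB has a kernel that is an induced subdigraph with $O(4^{\nabla_1}\nabla_0^2\,k)$ vertices. Here $\nabla_j$ is the supremum of the edge densities of depth-$j$ minors of the class, which is finite by the definition of bounded expansion.

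I know of no proofs of these theorems other than those in [1].

### What is new

The *density* of a simple graph $F$ is $|E(F)|/|V(F)|$. Let $d(D)$ be the largest density of a minor of $D$. Let $s(D)$ be the largest density of a graph whose 1-subdivision (every edge subdivided once) is a subgraph of $D$.

**Theorem 1.** There is a polynomial-time algorithm that, given any instance $(D,r,k)$ of LOB, either solves it or returns an equivalent instance $(D',r',k)$ in which $D'$ is obtained from $D$ by deleting and contracting arcs and
$$|V(D')|\le 120\,(1+4d(D))\,k .$$

**Theorem 2.** There is a polynomial-time algorithm that, given any instance $(D,r,k)$ of IOB, either solves it or returns an equivalent instance $(D',r,k)$ in which $D'$ is an induced subdigraph of $D$ and
$$|V(D')|\le 4\,(1+s(D))\,k .$$

These imply both theorems of [1] in full. The density of $H$-minor-free graphs is bounded (Mader [10]), and is in fact $O(h\sqrt{\log h})$ (Kostochka [8], Thomason [11]). So for $H$-minor-free $D$, Theorem 1 gives an $H$-minor-free kernel with $O(h\sqrt{\log h}\cdot k)$ vertices, without knowing $H$. Every graph is a depth-1 minor of its 1-subdivision, so Theorem 2 gives at most $4(1+\nabla_1)k$ vertices. Both bounds remove an exponential dependence from [1].

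The main contribution is the proof of Theorem 1. The proof in [1] takes more than twenty lemmas. It imports the leaf bounds of [3] for 2-connected digraphs and transfers them through auxiliary digraphs built by contracting, shortcutting and duplicating. It then applies a theorem on neighbourhood complexity. We need none of these steps. We compare two branchings of the reduced digraph itself, and one short observation (Lemma 6) supplies the structure.

### Ideas taken from earlier work

Our reduction rules are special cases of those in [3] and [1]. Lemma 4 is known. It is due to Whitty [12] in the 2-connected case (see also Cheriyan and Reif [2]) and to Georgiadis and Tarjan [6] in general. The use of two trees in the 2-connected case, and the left/right splitting in Lemma 5, come from [3]. Contracting paths in order to use sparsity comes from [1].

For IOB, the vertex cover, the auxiliary bipartite graph and the crown exchange come from [7]. The new point there is that a maximum matching in that graph is automatically small.

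All of these ingredients are proved below.

### Conventions

Digraphs have no loops or parallel arcs, but may have 2-cycles. Contraction discards any loops and parallel arcs it creates, and the vertex containing the old root becomes the root. Walks and paths are directed, and paths repeat no vertex. Every vertex is its own ancestor and its own descendant.

If some vertex is unreachable from $r$, both algorithms answer NO. We therefore assume that every vertex is reachable. A vertex $u$ *dominates* $v$ if every $r$–$v$ path (equivalently, every $r$–$v$ walk) contains $u$.

## 2. The algorithm for LOB

### Three reduction rules

**R1.** Delete an arc $yx$ if every $r$–$y$ path contains $x$ or an in-neighbour of $x$ other than $y$.

**R2.** Contract an arc $uv$ with $v\ne r$ if it is the only arc leaving $u$ and the only arc entering $v$.

**R3.** Let $a\,x\,y\,z\,b$ be a path with $r\notin\{x,y,z\}$. Suppose that for each of $x,y,z$, both the in-neighbours and the out-neighbours are exactly its two neighbours on the path. Contract $xy$.

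A digraph is *reduced* if no rule applies. Each rule decreases the number of arcs, and R1 is a reachability test. So we reach a reduced digraph in polynomial time.

**Lemma 3.** The rules preserve the existence of a branching and the maximum number of leaves.

*Proof.* **R1.** Suppose a branching uses $yx$. Its $r$–$y$ path avoids $x$, so it contains an in-neighbour $z\neq y$ of $x$. The vertex $z$ is internal and is not a descendant of $x$. Replacing $yx$ by $zx$ therefore gives a branching and loses no leaf.

**R2.** In every branching, $v$ is the only child of $u$. So contracting $uv$ is a bijection between the branchings of the two digraphs that preserves the number of leaves.

**R3.** The rule replaces $y$ by the arcs $xz$ and $zx$. Take a branching of the old digraph. By symmetry, assume the parent of $y$ is $x$. Then the parent of $x$ is $a$, so $y$ is the only child of $x$, and contracting $xy$ preserves the number of leaves.

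Conversely, take a branching of the new digraph. If it uses $xz$ or $zx$, subdivide that arc by $y$. Otherwise $x$ has parent $a$ and is a leaf, and we attach $y$ to $x$. In both cases the number of leaves is unchanged. ∎

### Two independent branchings

A *search order* is a linear order of $V(D)$ that starts with $r$ and in which every other vertex has an earlier in-neighbour. Giving each non-root vertex any earlier in-neighbour as its parent yields a branching.

**Lemma 4.** One can find in polynomial time two branchings $T_1,T_2$ such that, whenever $u$ is an ancestor of $v$ in both, $u$ dominates $v$.

*Proof.* Start with any search order $\prec$. We build a second search order by listing the vertices one at a time, beginning with $r$. Along the way we adjust $\prec$ to maintain the following invariant.

> Each listed vertex $v$ dominates every $w\succ v$ that was not listed before $v$.

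Among the unlisted vertices that have a listed in-neighbour, let $u$ be the last in $\prec$. Let $W$ be the set of unlisted vertices $w\succ u$. By the choice of $u$, no vertex of $W$ has a listed in-neighbour.

While some $w\in W$ has an in-neighbour $z\prec u$, move $w$ to the position just before $u$ and remove it from $W$. This keeps $\prec$ a search order. It also keeps the invariant, since it only moves an unlisted vertex earlier.

When no move is possible, every arc entering $W$ from outside starts at $u$. As $r\notin W$, the vertex $u$ dominates all of $W$. So we may list $u$ next.

Finally, take one branching from each of the two orders. A proper ancestor of a vertex in both branchings precedes it in both orders, and so dominates it. ∎

### Finding leaves

Given a branching $T$, call a vertex *$T$-irregular* if it has an in-neighbour in $D$ that is neither its parent nor its descendant in $T$.

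**Lemma 5.** If there are $m$ $T$-irregular vertices, one can find in polynomial time a branching $T^+$ with more than $m/8$ leaves.

*Proof.* Order the children of each vertex of $T$, and consider the left-to-right and right-to-left preorders. Both are search orders in which parents precede their children. A non-descendant of $v$ precedes $v$ in at least one of them. So in one of the two orders, at least $m/2$ vertices have two or more earlier in-neighbours. Fix that order, let $A(v)$ be the set of earlier in-neighbours of $v$, and put $n=|V(D)|$.

Greedily choose a maximal family of disjoint pairs $\{v,v'\}$ with $A(v)\cap A(v')\ne\emptyset$. Say there are $t$ pairs. Give the two vertices of each pair a common parent from this intersection, and give every other $v\ne r$ any parent from $A(v)$. The resulting branching $T^+$ has at most $n-1-t$ distinct parents, hence at least $t+1$ leaves.

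The $n-1-2t$ unpaired non-root vertices have pairwise disjoint nonempty sets $A(v)$. At least $m/2-2t$ of these sets have size at least two. Therefore
$$(n-1-2t)+(m/2-2t)\le n,$$
which gives $m\le 8t+2<8(t+1)$. ∎

### The algorithm

1. Apply R1–R3 exhaustively.
2. In the reduced digraph, compute $T_1,T_2$ by Lemma 4 and $T_1^+,T_2^+$ by Lemma 5.
3. If one of these four branchings has at least $k$ leaves, answer YES. Otherwise return the reduced digraph with the same $k$.

The algorithm is correct by Lemma 3 and runs in polynomial time. It remains to bound the size of its output.

## 3. The size bound for LOB

Let $d$ be the value of $d(\cdot)$ for the input digraph. In this section $D$ denotes the returned digraph. It is reduced, its minors have density at most $d$, and each of the four branchings has fewer than $k$ leaves.

Let $X$ consist of $r$ and all vertices that, for $i=1$ or $i=2$, are $T_i$-irregular or do not have exactly one child in $T_i$. Each $T_i$ has fewer than $8k$ irregular vertices by Lemma 5. It has fewer than $k$ leaves, and hence fewer than $k$ vertices with several children. Thus
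$$|X|<20k. \tag{1}$$

For every $v\notin X$ and $i\in\{1,2\}$, the following hold.

- **(A)** The vertex $v$ has exactly one child in $T_i$.
- **(B)** If an arc $uv$ is not in $T_i$, then $v$ is a $T_i$-ancestor of $u$.
- **(C)** Every arc $uv$ lies in $T_1$ or in $T_2$.

Properties (A) and (B) hold by the definition of $X$. For (C), suppose $uv$ lies in neither tree. Then $v$ dominates $u$ by (B) and Lemma 4, so R1 would delete $uv$.

We also note a consequence of (A).

- **(D)** For every vertex set $Z\supseteq X$, the components of $T_i-Z$ are paths, and there are at most $|Z|$ of them.

Indeed, the last vertex of each path has its child in $Z$, and these children are distinct.

The next lemma is the heart of the proof. It says that a walk that switches trees outside $X$ must have turned back.

**Lemma 6.** Let $\{i,j\}=\{1,2\}$, and let $v_0v_1\dots v_q$ be a walk with $q\ge2$ and $v_1,\dots,v_q\notin X$. Suppose its first arc lies only in $T_i$, its last arc lies only in $T_j$, and its other arcs lie in both trees. Then $v_q$ dominates $v_0$.

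*Proof.* The walk $v_0\dots v_{q-1}$ lies in $T_i$ and the walk $v_1\dots v_q$ lies in $T_j$. Both are therefore paths, so neither $v_0$ nor $v_q$ belongs to $I=\{v_1,\dots,v_{q-1}\}$.

By (B) for the last arc, $v_q$ is a $T_i$-ancestor of $v_{q-1}$. Since $v_q\notin I$, it is a $T_i$-ancestor of $v_0$.

By (B) for the first arc, $v_0$ is a $T_j$-descendant of $v_1$. Since $v_0\notin I$ and each vertex of $I$ has only one child in $T_j$, it is a $T_j$-descendant of $v_q$.

So $v_q$ is an ancestor of $v_0$ in both trees, and Lemma 4 applies. ∎

Let $Y$ consist of $X$ and all in-neighbours of vertices of $X$.

**Lemma 7.** $|Y|\le(1+4d)|X|$.

*Proof.* Let $y\in Y\setminus X$, and choose an arc $yx$ with $x\in X$. Since R1 does not apply, there is an $r$–$y$ path on which $y$ is the only in-neighbour of $x$. Let $Q$ be the part of this path that starts at its last vertex in $X$.

We claim that $Q$ lies in a single tree. By (C), each arc of $Q$ lies in $T_1$ or $T_2$. If the claim fails, $Q$ has an arc only in $T_1$ and an arc only in $T_2$. Take two such arcs as close together as possible, and apply Lemma 6 to the subpath they delimit. We find a vertex on a path from $r$ that dominates an earlier vertex of that path, which is impossible.

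So $Q$ lies in some $T_i$. Without its first vertex, $Q$ is an initial part of a component $P$ of $T_i-X$. Hence $y$ is the first vertex of $P$ that has an arc to $x$. In particular, $y$ is determined by the triple $(i,P,x)$.

Fix $i$, and contract in $D$ each component of $T_i-X$ to a single vertex. By (D), the resulting minor has at most $2|X|$ vertices, so it has at most $2d|X|$ edges. Distinct pairs $(P,x)$ arising above give distinct edges of this minor. Summing over $i$ gives $|Y\setminus X|\le4d|X|$. ∎

**Lemma 8.** Every component of $T_1-Y$ has at most five vertices.

*Proof.* Let $y\notin Y$. Every arc entering or leaving $y$ has its head outside $X$. By (C), the in-neighbours of $y$ are its parents in the two trees, and its out-neighbours are its children in the two trees.

We first show that *$y$ dominates no other vertex*. Suppose it dominates $w\ne y$, and let $z$ follow $y$ on some $r$–$w$ path. Then $y$ dominates $z$, and hence every in-neighbour of $z$. Since R1 does not apply, $y$ is the only in-neighbour of $z$. So $z$ is the child of $y$ in both trees, and is therefore its only out-neighbour. Then R2 applies to $yz$, a contradiction.

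By Lemma 4, it follows that no arc with its tail outside $Y$ lies in both trees.

Now suppose that $v_1\dots v_6$ is a path in $T_1-Y$. Its arcs lie only in $T_1$. For $2\le j\le5$, let $w$ be the $T_2$-parent of $v_j$. Then $w\ne v_{j-1}$, so the arc $wv_j$ lies only in $T_2$. Lemma 6, applied to the walk $w\,v_j\,v_{j+1}$, shows that $v_{j+1}$ dominates $w$. As $v_{j+1}\notin Y$, this forces $w=v_{j+1}$.

Thus $v_6v_5v_4v_3v_2$ is a path in $T_2$. For each of $v_3,v_4,v_5$, both the parents and the children are then exactly its two neighbours on this path. So R3 applies to $v_2\dots v_6$, a contradiction. ∎

**Proof of Theorem 1.** By (D), the forest $T_1-Y$ has at most $|Y|$ components. Lemmas 8 and 7 and inequality (1) now give
$$|V(D)|\le 6|Y|\le 6(1+4d)|X|\le120(1+4d)k. \qquad ∎$$

*Remark.* There are at most $2|X|^2$ triples in the proof of Lemma 7, whatever the density. So on general digraphs the same algorithm recovers the $O(k^2)$ bound of [3], with a kernel that is a minor of the input.

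## 4. The kernel for IOB

**Proof of Theorem 2.** A one-vertex instance is trivial, so assume $|V(D)|\ge2$.

*A small vertex cover.* Start with any branching. While $D$ has an arc $uv$ between two leaves such that $v$ has a sibling, make $u$ the parent of $v$. Each step increases the number of internal vertices. If the final branching has at least $k$ internal vertices, answer YES.

Otherwise, let $W$ be the set of its leaves that have a sibling, and let $U=V(D)\setminus W$. No arc joins two vertices of $W$. The set $U$ contains $r$, and it consists of the internal vertices and at most one leaf child of each. Hence $|U|<2k$.

*The kernel.* A *request* is either a vertex $x\in U$ or an ordered pair $(x,y)$ of distinct vertices of $U$. A vertex $w\in W$ *serves* $x$ if $xw$ is an arc. It serves $(x,y)$ if both $xw$ and $wy$ are arcs. Compute a maximum matching $M$ in the bipartite graph that joins each $w\in W$ to the requests it serves. Obtain $D'$ from $D$ by deleting the unmatched vertices of $W$.

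*Size.* Let $F$ be the simple graph on $U$ in which $x$ and $y$ are adjacent if $(x,y)$ or $(y,x)$ is matched. Matched requests have distinct partners in $W$, so $D$ contains the 1-subdivision of $F$. Therefore $|E(F)|\le s(D)|U|$, and
$$|V(D')|=|U|+|M|\le 2|U|+2|E(F)|\le 4(1+s(D))k .$$

*Equivalence.* Every deleted vertex has an in-neighbour in $U$. So a branching of $D'$ extends to a branching of $D$ without losing an internal vertex.

For the converse, let $C\subseteq W$ consist of the unmatched vertices of $W$ and all vertices of $W$ reachable from them by $M$-alternating paths. Since $M$ has no augmenting path, every request $q$ served by a vertex of $C$ is matched, and its partner $\mu(q)$ lies in $C$.

Given a branching $T$ of $D$, delete the vertices of $C$ and rebuild as follows.

1. For each path $x\to w\to y$ of $T$ with $w\in C$, add the path $x\to\mu(x,y)\to y$.
2. For each $x$ that has a child in $C$ in $T$, add the arc $x\to\mu(x)$.
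3. Attach each remaining matched vertex of $C$ to any of its in-neighbours, all of which lie in $U$.

Since $\mu$ is injective, every non-root vertex of $D'$ now has exactly one parent. Every vertex outside $C$ is reachable from $r$, by induction on its depth in $T$. The retained vertices of $C$ have their parents in $U$, so they are reachable too. We have therefore built a branching of $D'$.

Internal vertices of $T$ outside $C$ remain internal, by step 2. Each internal vertex $w\in C$ of $T$ has a child $y$, which yields an internal vertex $\mu(x,y)\in C$ in step 1. Different vertices $w$ have different children, so these new internal vertices are distinct. Thus the new branching has at least as many internal vertices as $T$. ∎
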